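# A short bijective proof of the Guibert–Mansour theorem on restricted 132-involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guibert and Mansour proved that, among 132-avoiding involutions, avoiding an extended double-wedge pattern of length $k$ gives the same count as avoiding $12\cdots k$. They asked for a bijective proof. We give a short, self-contained one, whose key step turns part of a Dyck path through $180^\circ$. It applies to a larger class of patterns.

## 1. The theorem

Let $I_\tau(x)$ be the generating function, by length, of the involutions avoiding both $132$ and $\tau$. Write $U_r$ for the Chebyshev polynomial $U_r(1/(2x))$ of the second kind. Thus $U_{-1}=0$, $U_0=1$, and $U_r=x(U_{r-1}+U_{r+1})$ for $r\ge0$.

A *wedge pattern* of length $m\ge0$ is a permutation $\alpha_1\beta_1\cdots\alpha_r\beta_r$ with the following properties for some $s$.

- The blocks $\alpha_t$ are nonempty, and their concatenation is $s+1,\dots,m$.
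- The blocks $\beta_t$ are the layers, possibly empty, of a layered permutation of $1,\dots,s$. That is, each is increasing and lies above all later ones.

An *extended double-wedge pattern* of length $k\ge 2l\ge2$ is a permutation
$$\tau=(\sigma+l,\ 2l,\ \sigma^{-1},\ l,\ 2l+1,\dots,k),\tag{1}$$
where $\sigma$ or $\sigma^{-1}$ is a wedge pattern of length $l-1$.

**Theorem 1** (Guibert–Mansour [4]). *For every extended double-wedge pattern $\tau$ of length $k$,*
$$I_\tau(x)=I_{12\cdots k}(x)=\frac{U_0+U_1+\dots+U_{k-1}}{x\,U_k}.$$

**Previous work.** The only earlier proof I know is that of [4], which computes the two generating functions separately and compares them. It uses:

- functional equations for involutions;
- the Chow–West enumeration [2];
- the general recursion of Mansour and Vainshtein and their theorem on wedge patterns [7, Theorems 2.1 and 2.6], the latter resting on Chebyshev identities [7, Lemma 4.1];
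- two further Chebyshev identities, to pass from $l$ to $2l$.

Guibert and Mansour give bijections in special cases, notably $l=1$, and pose a general bijective proof as a challenge.

For permutations rather than involutions, bijective results of this kind are due to Reifegerste [8] and, in much greater generality, to Albert and Bouvel [1]. The moves in [1] pass through patterns that are not involutions.

**What is new.** The new ingredient is Lemma 3, a bijection for two-layered patterns that commutes with inversion when the two layers have equal length. Together with a substitution argument adapted from [1], it replaces everything in the list above. The equality $I_\tau=I_{12\cdots k}$ then follows bijectively, with no generating functions, which answers the challenge in [4]. The closed formula needs only the defining recurrence of $U_r$. No result from the literature is assumed.

## 2. Translation to Dyck words

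A *Dyck word* is a balanced word of parentheses, written $u$ (opening) and $d$ (closing). Its matched pairs are its *arches*, and its *size* $|w|$ is their number. Put
$$\langle A\rangle=uAd,\qquad N_k=u^kd^k.$$
The *mirror image* $w^*$ is obtained by reversing $w$ and exchanging $u$ with $d$. We call $w$ *symmetric* if $w=w^*$.

A Dyck word, or a factor of one, *contains* a Dyck word $P$ if some set of arches lying wholly within it spells $P$. Otherwise it *avoids* $P$. No word avoids the empty word.

We use the classical encoding of 132-avoiding permutations (see [5, 6, 1]). Set $\pi_w(a)=b$ if the $a$th $d$ from the left in $w$ is matched with the $b$th $u$ from the right. For a word $\langle A\rangle B$ of size $n$, this gives
$$\pi_{\langle A\rangle B}=(\pi_A+|B|,\ n,\ \pi_B).\tag{2}$$
A permutation $(\alpha,n,\beta)$ of length $n$ avoids $132$ exactly when $\alpha$ and $\beta$ do and $\alpha$ lies above $\beta$. By induction, $w\mapsto\pi_w$ is therefore a bijection from Dyck words to 132-avoiding permutations.

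Deleting an arch deletes the corresponding entry, so $w$ contains $P$ exactly when $\pi_w$ contains $\pi_P$. The definition also gives $\pi_{w^*}=\pi_w^{-1}$, so involutions correspond to symmetric words. The word of $12\cdots k$ is $N_k$.

Call a Dyck word *binary* if it is empty, or has the form $\langle A\rangle$ or $\langle A\rangle\langle B\rangle$ with $A,B$ binary. The mirror image of a binary word is binary.

A nonempty wedge pattern has the form $(\sigma'+j,\,m,\,1,\dots,j)$, with $j\ge0$ and $\sigma'$ a wedge pattern. By (2), its word is $\langle W'\rangle N_j$, where $W'$ is the word of $\sigma'$. This is binary by induction. Hence, if $W$ is the word of $\sigma$, the pattern (1) has the symmetric binary word
$$u^{k-2l}\,\langle W\rangle\langle W^*\rangle\,d^{k-2l}.$$

Write $P\sim Q$ if there is a size-preserving bijection between the Dyck words avoiding $P$ and those avoiding $Q$. Write $P\approx Q$ if there is one between the *symmetric* Dyck words avoiding $P$ and those avoiding $Q$. The first equality of Theorem 1 is now a special case of the following theorem.

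**Theorem 2.** *If $P$ is binary of size $k$, then $P\sim N_k$. If $P$ is also symmetric, then $P\approx N_k$.*

The first assertion is known [1] and is reproved here. The second covers more patterns than Theorem 1. For example, it allows $\sigma=546213$ in (1).

## 3. Two bijections

**Lemma 3 (half-turns).** *For $i,j\ge1$, we have $N_iN_j\sim N_{i+j}$ and $N_iN_i\approx N_{2i}$.*

*Proof.* Put $k=i+j$. View a Dyck word $w$ as a path with up-steps $u$ and down-steps $d$. Its height $w(t)$ after $t$ steps is the number of arches spanning time $t$, and these arches are nested. So $w$ avoids $N_k$ exactly when $w<k$ everywhere.

Likewise, $w$ contains $N_iN_j$ exactly when there are times $r<s<t$ with
$$w(r)\ge w(s)+i,\qquad w(t)\ge w(s)+j.\tag{3}$$
Indeed, given (3), at least $i$ of the arches spanning $r$ close by time $s$, and at least $j$ of those spanning $t$ open after time $s$. Conversely, given a copy of $N_iN_j$, take $r$ and $t$ inside its two innermost arches, and let $s$ be a lowest point between them.

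For $h\ge0$, let $J_h$ be the closed time interval from the first visit to height $h+i$ to the last visit to height $h+j$. It is empty if one of these heights is not reached. We have $J_0\supseteq J_1\supseteq\cdots$, and $w<h+k$ outside $J_h$. By (3), $w$ avoids $N_iN_j$ exactly when $w>h$ on $J_h$ for every $h\ge0$.

Fix a size $n$. We interpolate between the two avoidance conditions by letting $\mathcal C_h$ be the set of Dyck words of size $n$ such that
$$w<h+k\ \text{ everywhere},\qquad w>g\ \text{ on } J_g\ \text{ for } 0\le g<h.$$
Then $\mathcal C_0$ consists of the words avoiding $N_k$. Since heights never exceed $n$, the set $\mathcal C_n$ consists of the words avoiding $N_iN_j$.

Let $\rho_h$ reverse the order of the steps in $J_h$. This rotates a path from height $h+i$ to height $h+j$ through $180^\circ$, sending height $y$ to $2h+k-y$. The path is unchanged outside $J_h$ and at its endpoints. Hence $J_0,\dots,J_h$ are unchanged, and a second application of $\rho_h$ undoes the first.

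Outside $J_h$, the sets $\mathcal C_h$ and $\mathcal C_{h+1}$ impose the same conditions. On $J_h$, they impose respectively
$$h\le w\le h+k-1\qquad\text{and}\qquad h+1\le w\le h+k.$$
The map $y\mapsto 2h+k-y$ exchanges these two ranges. So $\rho_h$ is a bijection $\mathcal C_h\to\mathcal C_{h+1}$, and $\rho_{n-1}\circ\cdots\circ\rho_0$ proves $N_k\sim N_iN_j$.

If $i=j$, all these definitions are left–right symmetric, so $\rho_h(w^*)=\rho_h(w)^*$. The bijection therefore restricts to symmetric words. ∎

*Example.* Take $i=j=2$. In the height sequences below, the part about to be turned is bracketed:
$$0\,1\,[2\,1\,0\,1\,0\,1\,2]\,1\,0\ \xrightarrow{\rho_0}\ 0\,1\,2\,[3\,4\,3\,4\,3]\,2\,1\,0\ \xrightarrow{\rho_1}\ 0\,1\,2\,3\,2\,3\,2\,3\,2\,1\,0.$$
Thus the $1234$-avoiding involution $45312$ goes to the $3412$-avoiding involution $32145$.

Part (a) of the next lemma, with its proof, is due to Albert and Bouvel [1]. Parts (b) and (c) apply their idea to half a word.

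**Lemma 4 (substitution).** *Suppose $A\sim B$. Then:*

*(a) $\langle A\rangle Q\sim\langle B\rangle Q$ and $Q\langle A\rangle\sim Q\langle B\rangle$ for every Dyck word $Q$, possibly empty;*

*(b) $\langle A\rangle\langle A^*\rangle\approx\langle B\rangle\langle B^*\rangle$;*

*(c) if moreover $A,B$ are symmetric and $A\approx B$, then $\langle A\rangle\approx\langle B\rangle$.*

*Proof.* Let $f$ be a bijection witnessing $A\sim B$. A prefix $p$ of a Dyck word splits uniquely into unmatched letters $u$ and factors $\langle X\rangle$ with $X$ a Dyck word. It avoids $\langle A\rangle$ exactly when every such $X$ avoids $A$. Replacing each $X$ by $f(X)$ thus gives a bijection $p\mapsto p'$ from prefixes avoiding $\langle A\rangle$ to prefixes avoiding $\langle B\rangle$. It preserves length and final height.

(a) Leave words avoiding $Q$ unchanged. Write any other Dyck word as $pq$, where $q$ is its shortest suffix containing $Q$. It avoids $\langle A\rangle Q$ exactly when $p$ avoids $\langle A\rangle$. So use $pq\mapsto p'q$, which keeps the same shortest suffix. The second claim follows from the first, because mirroring gives $P\sim P^*$ for every $P$.

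(b) Write a symmetric word as $pp^*$. It contains $\langle A\rangle\langle A^*\rangle$ exactly when $p$ contains $\langle A\rangle$, since in any copy either $\langle A\rangle$ lies in $p$ or $\langle A^*\rangle$ lies in $p^*$. So use $pp^*\mapsto p'(p')^*$.

(c) According to the parity of its number of outermost arches, a symmetric word is uniquely $pp^*$ or $p\langle X\rangle p^*$, where $p$ is a Dyck word and $X$ is a symmetric Dyck word. It avoids $\langle A\rangle$ exactly when $p$ avoids $\langle A\rangle$ and $X$, if present, avoids $A$. Replace $p$ by $p'$, and $X$ by its image under a bijection witnessing $A\approx B$.

In each case, the inverse is the same construction with $A$ and $B$ exchanged. ∎

## 4. Proofs of the theorems

*Proof of Theorem 2.* We use induction on $k$. The case $k=0$ is trivial.

Suppose $P=\langle A\rangle$. Then $P\sim\langle N_{k-1}\rangle=N_k$ by Lemma 4(a). If $P$ is symmetric, so is $A$, and $P\approx N_k$ by Lemma 4(c).

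Suppose $P=\langle A\rangle\langle B\rangle$, with factors of sizes $i$ and $j$. Lemmas 4(a) and 3 give
$$P\sim N_i\langle B\rangle\sim N_iN_j\sim N_k.$$
If $P$ is symmetric, then $B=A^*$, and Lemmas 4(b) and 3 give $P\approx N_iN_i\approx N_k$. ∎

*Proof of Theorem 1.* It remains to compute $I_{12\cdots k}(x)$. A symmetric word of size $n$ avoiding $N_k$ is determined by its left half, which is an arbitrary walk of $n$ steps $\pm1$ on $\{0,\dots,k-1\}$ starting at $0$. Let $F_h(x)$ count, by length, the walks ending at $h$, and put $F_{-1}=F_k=0$. Removing the last step gives
$$F_h=\delta_{h,0}+x(F_{h-1}+F_{h+1})\qquad(0\le h<k).$$
This system has a unique solution, since its determinant equals $1$ at $x=0$. By the recurrence for $U_r$, it is solved by
$$F_h=\frac{U_{k-1-h}}{xU_k}.$$
Summing over $h$ gives the formula. ∎

## 5. Two by-products

**The companion formulas of [4].** Define $R_k$ by $R_k(x^2)=U_{k-1}/(xU_k)=F_0$. By Theorem 2, $R_k(x)$ counts the permutations avoiding $132$ and any one pattern of length $k$ whose word is binary. This includes wedge and extended double-wedge patterns.

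When $k=2l$, the relation $N_{2l}\approx N_lN_l$ and the proof of Lemma 4(b) show that $I_\tau(x)$ counts the prefixes avoiding $N_l$. These are the words $w_0uw_1\cdots uw_m$ with $m\ge0$, in which each $w_t$ is a Dyck word avoiding $N_l$. Hence
$$I_\tau(x)=\frac{R_l(x^2)}{1-xR_l(x^2)}.$$

**Fixed points.** The fixed points of an involution $\pi_w$ correspond to the arches of $w$ that are their own mirror images. In Lemma 4(c), the word $pp^*$ has no such arch, and $p\langle X\rangle p^*$ has one more than $X$. The bijection for (1) ends with $k-2l$ uses of Lemma 4(c), so it preserves
$$\min(\text{number of fixed points},\ k-2l).$$
This extends to every $l$ the refinement obtained in [4] for $l=1$.
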